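\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbB}{{\mathbb{B}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbH}{{\mathbb{H}}}
\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\bfv}{\mathbf{v}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\newtheorem*{main}{Main Theorem}

\begin{document}

\title[The ocean is a graph]{The ocean of a binary hermitian form is a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bestvina and Savin that the ocean
of an indefinite anisotropic integral binary hermitian form is a plane
with a cocompact action of the unitary group. In the Klein model, the
intermediate value theorem exhibits the ocean as the graph of a continuous
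function on the hyperbolic plane of the form. Cocompactness is proved
separately, by the pigeonhole principle.
\end{abstract}
\maketitle

\section{Introduction}

In Conway's treatment of integral binary quadratic forms \cite{Co}, the
values of a form are written in the regions complementary to a trivalent
tree in $\bbH^2$. When the form is indefinite and does not represent zero,
the edges across which the sign changes make up a periodic line, the river.

Bestvina and Savin \cite{BS} found the counterpart one dimension up. Let
$k$ be an imaginary quadratic field with discriminant $D$ and ring of
integers $A$. Assigning each point of $\bbH^3$ to its nearest cusps divides
$\bbH^3$ into regions, whose walls form the spine $X$ of Mendoza \cite{Me}
and Ash \cite{As}. An indefinite anisotropic binary hermitian form $f$ over
$k$ gives each region a sign, and its ocean $C$ consists of the 2-cells of
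$X$ across which the sign changes. Write $U(f)$ for the stabilizer of $f$
in $\GL_2(A)$, and $\bbH^2_f$ for the hyperbolic plane bounded by the
circle $f=0$.

The main result of \cite{BS} is that $C$ projects homeomorphically onto
$\bbH^2_f$ and is compact modulo $U(f)$. The proof there starts with
cocompactness, which is deduced from the fact that $X$ has finitely many
$\GL_2(A)$-orbits of cells. The projection is then studied in eight steps.
An analysis of 2-cells, edges and links of vertices shows that it is a
local homeomorphism, and cocompactness makes it proper, so it is a covering
map, of degree one. The theorem is applied by Milea, Shelley and Weissman
\cite{MSW}, and Parkkonen and Paulin \cite{PP} prove an analogue for
Hamiltonian forms in $\bbH^5$.

We replace this analysis by one observation. The geodesics perpendicular
to $\bbH^2_f$ are the pencils $q+sf$ of positive definite forms. Along such
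a pencil the value of $q+sf$ increases at every positive cusp and decreases
at every negative cusp. So the smallest positive cusp and the smallest
negative cusp tie exactly once, and the tie occurs on the ocean. This
argument needs neither the local structure of $X$ nor cocompactness. Our
proof of cocompactness, in turn, does not need the finiteness of
$X/\GL_2(A)$. The only arithmetic results we quote are Minkowski's convex
body theorem and the finiteness of the class number.

Several ingredients are borrowed. Measuring the distance to a cusp by a
linear function on the cone of forms is standard, in the tradition of
Voronoi; see \cite{As,Me}, \cite[Section 4]{BS} and \cite[Section 3]{PP}.
The closest precursor of the observation above is
\cite[Section 6, Claims 2 and 4]{BS}, where a generic perpendicular is shown
to cross the ocean always in the same direction. The determinant bound
\eqref{e:bound} is adapted from \cite[Section 5]{BS}, which follows Conway,
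and the congruence argument after it is the one Dirichlet used for Pell's
equation. We prove the theorem in full, as follows.

\begin{main}[Bestvina--Savin]
Let $C$ be the ocean of an integral binary hermitian form $f$ over $k$
that is indefinite and anisotropic.
\begin{enumerate}
\item The nearest point projection $\pi:C\to\bbH^2_f$ is a homeomorphism.
In particular, $C$ is a topological plane.
\item The images of the 2-cells of $C$ are compact convex hyperbolic
polygons, and they tile $\bbH^2_f$.
\item The group $U(f)$ preserves $C$, and $C/U(f)$ is compact.
\end{enumerate}
\end{main}

Sections \ref{s:arith} and \ref{s:spine} contain standard background, with
proofs. Part (3) is proved in Section \ref{s:ocean}, and parts (1) and (2)
in Section \ref{s:main}. Section \ref{s:example} is an example.

\section{Arithmetic}\label{s:arith}

A hermitian form on $\bbC^2$ is a function $q(\bfv)=\bfv^*S\bfv$ with
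$S=S^*$, and $\det q$ means $\det S$. If $M$ is a $2\times2$ matrix, then
$q\circ M$ has matrix $M^*SM$. Its diagonal entries are the values of $q$
at the columns of $M$, and its determinant is $|\det M|^2\det q$.

A \emph{cusp} is a point $\alpha=a/b$ of $\bbP^1(k)$. For a representative
$\bfv=(a,b)\in k^2$, let $N(\bfv)$ be the norm of the fractional ideal
$Aa+Ab$. The value of $q$ at the cusp,
\[
q[\alpha]=\frac{q(\bfv)}{N(\bfv)},
\]
is independent of the representative and linear in $q$. We have
$(q\circ g)[\alpha]=q[g\alpha]$ for $g\in\GL_2(A)$. Since $A$ has finitely
many ideal classes, we can fix a constant $\kappa$ and, for each cusp
$\alpha$, a representative $\bfv_\alpha\in A^2$ with
$N(\bfv_\alpha)\le\kappa$.

\begin{lemma}\label{l:min}
{\rm(a)} There is a constant $c$, depending only on $D$, such that every
positive definite $q$ satisfies $q[\alpha]\le c\sqrt{\det q}$ for some cusp
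$\alpha$.

{\rm(b)} Let $\Sigma$ be a non-empty set of cusps. For positive definite
$q$ the minimum of $q[\alpha]$ over $\alpha\in\Sigma$ exists. As $q$ runs
over a compact set $K$ of positive definite forms, only finitely many
$\alpha\in\Sigma$ attain it. In particular, the minimum is a positive
continuous function of $q$.
\end{lemma}

\begin{proof}
(a) The volume of the ellipsoid $\{q\le R\}$ in $\bbC^2=\bbR^4$ is a
constant times $R^2/\det q$. For $R=c\sqrt{\det q}$ with $c$ large, it
exceeds 16 times the covolume of $A^2$. By Minkowski's theorem the ellipsoid
then contains a non-zero $\bfv\in A^2$, and $N(\bfv)\ge1$.

(b) Choose $\epsilon>0$ with $q(\bfv)\ge\epsilon|\bfv|^2$ for all $q\in K$
and all $\bfv$. Fix $\beta\in\Sigma$ and let $R$ bound $q[\beta]$ on $K$.
If $q[\alpha]\le q[\beta]$ for some $q\in K$, then
$|\bfv_\alpha|^2\le\kappa R/\epsilon$. This leaves finitely many $\alpha$.
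\end{proof}

\section{Hyperbolic space and spine}\label{s:spine}

We regard $\bbH^3$ as the space of positive definite forms up to positive
scalars, with $g$ acting by $q\mapsto q\circ g^{-1}$. A boundary point is a
ray of semidefinite forms of rank one, and is identified with their kernel
in $\bbP^1(\bbC)$. The distance from $q$ to a cusp $\alpha$ is
$d_\alpha(q)=q[\alpha]/\sqrt{\det q}$. The point $(w,\zeta)$ of the upper
half-space corresponds to the form $|x-wy|^2+\zeta^2|y|^2$, so that
\[
d_{a/b}(w,\zeta)=\frac{|a-wb|^2+\zeta^2|b|^2}{\zeta\,N(a,b)}.
\]
This is Siegel's distance, the one used in \cite{BS}. Put
\[
H_\alpha=\{q\in\bbH^3 : q[\alpha]\le q[\gamma]\text{ for all cusps }\gamma\},
\qquad
\sigma_{\alpha,\beta}=H_\alpha\cap H_\beta\quad(\alpha\ne\beta).
\]
The \emph{spine} $X$ is the union of the sets $\sigma_{\alpha,\beta}$, and
those of dimension two are its \emph{2-cells}. Clearly
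$gH_\alpha=H_{g\alpha}$ for $g\in\GL_2(A)$.

Let $(\xi,\eta)$ be any linear coordinates on $\bbC^2$. Each point of
$\bbH^3$ is represented by exactly one form
\[
q_{z,s}=(1+s)|\xi|^2+(1-s)|\eta|^2+2\re(z\xi\bar\eta)
\]
with $(z,s)$ in the ball
$\bbB=\{(z,s)\in\bbC\times\bbR : |z|^2+s^2<1\}$. This is the Klein model,
in which hyperbolic lines, planes and convex polygons are Euclidean ones.
The functions $\ell_\alpha(z,s)=q_{z,s}[\alpha]$ are affine, and
$H_\alpha$ is the set where $\ell_\alpha$ equals
$m=\min_\gamma\ell_\gamma$. Since $\det q_{z,s}$ is a constant multiple of
$1-|z|^2-s^2$, Lemma \ref{l:min}(a) gives
\begin{equation}\label{e:decay}
m(z,s)\to0\quad\text{as }(z,s)\text{ approaches }\partial\bbB .
\end{equation}

\begin{lemma}\label{l:cells}
The non-empty sets $\sigma_{\alpha,\beta}$ form a locally finite family of
compact convex polygons, segments and points. Two of them are disjoint or
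meet in a common face.
\end{lemma}

\begin{proof}
Local finiteness follows from Lemma \ref{l:min}(b). The set
$\sigma=\sigma_{\alpha,\beta}$ is convex and closed in $\bbB$. On
$\partial\bbB$ the function $\ell_\alpha$ vanishes only at $\alpha$, and
$\ell_\beta$ only at $\beta$. Hence $\ell_\alpha=\ell_\beta$ defines a
plane containing $\sigma$, and by \eqref{e:decay} the set $\sigma$ has no
limit point on $\partial\bbB$. So $\sigma$ is compact. By Lemma
\ref{l:min}(b), in a neighborhood of $\sigma$ it is cut out of that plane
by finitely many inequalities $\ell_\alpha\le\ell_\gamma$. By convexity
these inequalities define it globally. Finally,
$\ell_{\alpha'}+\ell_{\beta'}-2\ell_\alpha$ is affine and non-negative on
$\sigma$, so its zero set $\sigma\cap\sigma_{\alpha',\beta'}$ is empty or a
face of $\sigma$. The same holds with the two sets interchanged.
\end{proof}

\section{Ocean}\label{s:ocean}

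From now on $f$ is as in the Main Theorem. Multiplying $f$ by a positive
integer changes none of the objects in that theorem, so we assume that its
matrix has entries in $A$. Put $F(\alpha)=f[\alpha]$. This is never zero,
because $f$ is anisotropic, and we call a cusp \emph{positive} or
\emph{negative} according to the sign of $F$. Both kinds occur, because $f$
is indefinite and $k^2$ is dense in $\bbC^2$.

\begin{deff}
The ocean $C$ is the union of the 2-cells $\sigma_{\alpha,\beta}$ with
$\alpha$ positive and $\beta$ negative.
\end{deff}

The group $U(f)$ preserves $F$, so it permutes these cells.

\begin{thm}\label{t:compact}
The 2-cells of $C$ fall into finitely many $U(f)$-orbits. Hence $C/U(f)$ is
compact.
\end{thm}

\begin{proof}
Take a cell $\sigma_{\alpha,\beta}$ with $\alpha$ positive and $\beta$
negative. Let $M$ be the matrix with columns $\bfv_\alpha,\bfv_\beta$, and
let $\delta=\det M$, a non-zero element of $A$. Represent some point of the
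cell by a form $q$ of determinant 1. By Lemma \ref{l:min}(a) we have
$q[\alpha]=q[\beta]\le c$, so
\[
|\delta|^2=\det(q\circ M)\le q(\bfv_\alpha)\,q(\bfv_\beta)\le(\kappa c)^2 .
\]
The matrix of $f\circ M$ is
$\left(\begin{smallmatrix}a&\nu\\ \bar\nu&-b\end{smallmatrix}\right)$,
where $a,b$ are positive integers and $\nu\in A$. Taking its determinant
gives
\begin{equation}\label{e:bound}
ab+|\nu|^2=|\delta|^2\,|\det f| .
\end{equation}
Thus $\delta,a,b,\nu$ are bounded, and the triple
$(\delta,\ f\circ M,\ M\bmod\delta)$ takes only finitely many values.

Suppose that a cell $\sigma_{\alpha',\beta'}$, with matrix $M'$, has the
same triple. Then $M'=M+\delta E$, where $E$ has entries in $A$, and
\[
g=M'M^{-1}=1+E\adj(M)
\]
has entries in $A$ and determinant 1. From $f\circ M'=f\circ M$ we get
$g\in U(f)$. Since $g\alpha=\alpha'$ and $g\beta=\beta'$, the two cells lie
in one orbit. The last assertion follows because the cells are compact.
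\end{proof}

\section{The Main Theorem}\label{s:main}

Choose the coordinates so that $f=|\xi|^2-|\eta|^2$. Then
$q_{z,s}=q_{z,0}+sf$, and therefore
\begin{equation}\label{e:slope}
\ell_\alpha(z,s)=\ell_\alpha(z,0)+sF(\alpha).
\end{equation}
For $(z,s)\in\partial\bbB$ we can write $q_{z,s}=|\lambda\xi+\mu\eta|^2$
with $|\lambda|^2=1+s$ and $|\mu|^2=1-s$. At the kernel vector
$(\xi,\eta)=(\mu,-\lambda)$ the form $f$ takes the value $-2s$. So the
circle $f=0$ is the equator, and $\bbH^2_f$ is the disc $s=0$. The
hyperbolic reflection $s\mapsto-s$ in this disc preserves each vertical
chord. These chords are therefore the perpendiculars to $\bbH^2_f$, and the
nearest point projection is $\pi(z,s)=z$.

Define
\[
m_+=\min_{F(\alpha)>0}\ell_\alpha,\qquad
m_-=\min_{F(\beta)<0}\ell_\beta,\qquad
Z=\{(z,s)\in\bbB : m_+(z,s)=m_-(z,s)\}.
\]
The functions $m_\pm$ are positive and continuous on $\bbB$ by Lemma
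\ref{l:min}(b), and $m=\min(m_+,m_-)$.

\medskip
\noindent{\it Claim 1.} $Z$ is the graph of a continuous function $h$ on
the disc $|z|<1$. Hence $\pi:Z\to\bbH^2_f$ is a homeomorphism.

\smallskip
Consider the vertical chord over $z$. By \eqref{e:slope}, along this chord
$m_+$ is strictly increasing and $m_-$ is strictly decreasing. At the top
end $m$ tends to 0 by \eqref{e:decay}, while the positive increasing
function $m_+$ stays away from 0. So $m_+>m_-$ near the top. In the same
way $m_+<m_-$ near the bottom. Thus the continuous, strictly increasing
function $m_+-m_-$ has exactly one zero $s=h(z)$ on the chord.

For small $\epsilon>0$, the function $m_+-m_-$ is negative at
$(z',h(z)-\epsilon)$ and positive at $(z',h(z)+\epsilon)$ when $z'=z$, and
hence for all $z'$ near $z$. For such $z'$ we get $|h(z')-h(z)|<\epsilon$,
so $h$ is continuous.\qed

\medskip
\noindent{\it Claim 2.} $C=Z$.

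\smallskip
A point lies in $Z$ exactly when $m$ is attained there both by a positive
cusp and by a negative one. So $Z$ is the union of all the sets
$\sigma_{\alpha,\beta}$ with $\alpha$ positive and $\beta$ negative. By
Claim 1 and Lemma \ref{l:cells}, their projections form a locally finite
closed cover of the disc. The segments and points among them cover a
nowhere dense set. Hence the closed set $\pi(C)$ is dense, and so it is the
whole disc. Since $C\subseteq Z$ and $\pi$ is injective on $Z$, we have
$C=Z$.\qed

\medskip
\noindent{\it Claim 3.} The projections of the 2-cells of $C$ tile
$\bbH^2_f$.

\smallskip
The map $\pi$ is affine and injective on each 2-cell of $C$. It therefore
takes the cell to a compact convex polygon, and faces to faces. Since
$\pi:C\to\bbH^2_f$ is a homeomorphism, these polygons form a locally finite
cover of $\bbH^2_f$, and $\pi(\sigma)\cap\pi(\tau)=\pi(\sigma\cap\tau)$. By
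Lemma \ref{l:cells}, two distinct polygons are disjoint or meet in a common
vertex or edge.\qed

\medskip
Claims 1 and 2 give part (1) of the Main Theorem, Claim 3 gives part (2),
and Theorem \ref{t:compact} gives part (3). This completes the proof.

Integrality played no role in this section. Parts (1) and (2) therefore
hold for every indefinite hermitian form on $\bbC^2$ that has no
non-trivial zero in $k^2$, rational or not.

\section{An example, case $D=-4$}\label{s:example}

This section is only an illustration. Because $\pi$ is projection along
$f$, the tiles can be computed by linear algebra. Let $\langle\ ,\ \rangle$
be the symmetric bilinear form with $\langle q,q\rangle=\det q$. Then
$\pi(q)=q-\langle q,f\rangle f/\langle f,f\rangle$.

Take the form of discriminant 6 over the Gaussian integers that is studied
in \cite{BS}:
\[
f=|x|^2-|y|^2+2\re(\nu x\bar y),\qquad \nu=\tfrac{1-i}{2}.
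\]
Here $F(\infty)=1$ and $F(0)=-1$. By \cite[Section 4]{BS}, the cell
$\sigma_{\infty,0}$ is the quadrilateral with vertices
$q_j=|x|^2+|y|^2+2\re(i^j\nu x\bar y)$, $j=0,\dots,3$. The Gram matrix of
the forms $\pi(q_j)$ is
\[
\begin{pmatrix}
2/3&1&4/3&1\\
1&1/2&1&3/2\\
4/3&1&2/3&1\\
1&3/2&1&1/2
\end{pmatrix}.
\]
So all four sides of the tile have length $\operatorname{arccosh}\sqrt3$,
and its diagonals have lengths $\operatorname{arccosh}2$ and
$\operatorname{arccosh}3$. By the hyperbolic law of cosines the tile is a
rhombus with angles $60^\circ$ and $90^\circ$, in agreement with the
tiling found in \cite{BS} by symmetry considerations.

\end{document}
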